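\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{YT}{Yudovich's Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb T^2}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Optimal stability rates for the Kolmogorov and Taylor--Green flows]{Optimal stability rates for the Kolmogorov and Taylor--Green flows of the incompressible Euler equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The steady Euler flows in the first Laplacian eigenspace of the square torus are orbitally stable. We determine the optimal rate of this stability in the $L^2$ norm of the vorticity. The largest deviation that a perturbation of size $\varepsilon$ can produce is of order $\varepsilon^{4/5}$ for the Kolmogorov flow, $\varepsilon^{2/3}|\log\varepsilon|^{1/3}$ for the Taylor--Green flow, and $\varepsilon$ for all the others. This confirms Elgindi's suggestion that the two extremal flows are less stable than the rest, and improves his bounds for them. The rates are attained by explicit analytic initial data. We also find the optimal rates for spherical harmonics of degree two.
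\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}\label{sec1}

Most nonlinear stability theorems for planar ideal fluids come from conservation laws, through the method of Arnold \cite{A} or its extension to rearrangement classes by Burton \cite{B}. Such a theorem bounds the deviation of a perturbed solution for all time. It does not tell us whether any solution travels that far. The question is most delicate for borderline flows, where the second variation of the energy-Casimir functional has a kernel that is not generated by symmetries.

In this paper, we answer this question for the flows in the first Laplacian eigenspace of the square torus $\T=(\mathbb R/2\pi\mathbb Z)^2$. We obtain upper and lower bounds that agree up to constant factors.

Write $\{f,g\}:=\partial_{1}f\,\partial_{2}g-\partial_{2}f\,\partial_{1}g$, and let $\mathcal G$ be the inverse of $-\Delta$ on functions of zero mean. The vorticity form of the Euler equation is
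\begin{equation}\label{vor}
\partial_t\omega+\{\omega,\psi\}=0,\qquad \psi=\mathcal G\omega,\qquad t\in\mathbb R,\ \mathbf x\in\T.
\end{equation}
All vorticities have zero mean. We have also taken the mean velocity to be zero, since it only translates the solution. Denote by $\|\cdot\|_q$ the norm of $L^q(\T)$. We use the following classical result; see \cite{Y,MP}.

\begin{YT}
For each $\omega_0\in L^\infty(\T)$, equation \eqref{vor} has a unique weak solution $\omega\in L^\infty(\mathbb R\times\T)\cap C(\mathbb R;L^2(\T))$ with $\omega(0)=\omega_0$. The distribution function of $\omega(t)$ and the energy $\frac12\int\omega\mathcal G\omega\,d\mathbf x$ do not depend on $t$. The solution is smooth if $\omega_0$ is.
\end{YT}

The first eigenspace of $-\Delta$ is
\[
\mathbf V:={\rm span}\{\cos x_1,\,\sin x_1,\,\cos x_2,\,\sin x_2\},
\]
and its elements are steady solutions. After a translation, a quarter turn and a scaling $\omega\mapsto k\omega(kt)$, a nonzero element takes the form
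\begin{equation}\label{bar}
\bar\omega=\cos x_1+B\cos x_2,\qquad 0\le B\le 1.
\end{equation}
The case $B=0$ is the \emph{Kolmogorov flow}. The case $B=1$ is the cellular, or \emph{Taylor--Green}, flow with one pair of cells per period. Let $\mathcal O$ be the set of translates of $\bar\omega$, and let $\dist$ be the distance in $L^2$. The quantity we study is
\begin{equation}\label{defS}
\mathsf S(\varepsilon):=\sup\left\{\dist(\omega(t),\mathcal O)\mid t\in\mathbb R,\ \omega_0\in L^\infty(\T),\ \|\omega_0-\bar\omega\|_2\le\varepsilon\right\}.
\end{equation}
The following is known.
\begin{itemize}
\item[(1)] Wirosoetisno and Shepherd \cite{WS} used Casimirs beyond the enstrophy to restrict the motion along $\mathbf V$. Wang and Zuo \cite{WZ} proved orbital stability in every $L^q$, $1<q<\infty$. In particular, $\mathsf S(\varepsilon)\to0$ as $\varepsilon\to0$.
\item[(2)] Elgindi \cite{E} gave a quantitative proof. His bound is linear in $\varepsilon$ for $0<B<1$, and of square-root type for $B=0$ and $B=1$. He suggested that these extremal flows may really be less stable than the others.
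\end{itemize}
As far as we know, no lower bound better than the trivial $\mathsf S(\varepsilon)\ge\varepsilon$ has been proved. Set $\Lambda_B(0):=0$ and, for small $\varepsilon>0$,
\[
\Lambda_B(\varepsilon):=\begin{cases}
\varepsilon^{4/5},&B=0,\\
\varepsilon,&0<B<1,\\
\varepsilon^{2/3}|\log\varepsilon|^{1/3},&B=1.
\end{cases}
\]
The main theorem is the following.

\begin{theorem}\label{thm1}
Let $\bar\omega$ be given by \eqref{bar}. There exist $c,C,\varepsilon_0>0$, depending only on $B$, such that
\[
c\,\Lambda_B(\varepsilon)\le\mathsf S(\varepsilon)\le C\,\Lambda_B(\varepsilon)\qquad\forall\,0<\varepsilon\le\varepsilon_0.
\]
\end{theorem}

Thus the extremal flows are indeed less stable, but the square root is not the true rate for either of them. The case $0<B<1$ is Elgindi's, and is included for completeness.

The upper bound follows the scheme used by Wang \cite{W} for Bessel flows in a disk; see also \cite{WS,WZ,CWZ}. An energy-enstrophy inequality first confines the solution near a finite-dimensional space, and one then determines which elements of that space are equimeasurable. We need a sharp quantitative form of the second step. Define
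\begin{equation}\label{defD}
\mathcal D(f,g):=\sup\left\{\,\bigl|\|F(f)\|_2-\|F(g)\|_2\bigr|\ \middle|\ F:\mathbb R\to\mathbb R\text{ is $1$-Lipschitz}\right\},
\end{equation}
and write $v_{a,b}:=a\cos x_1+b\cos x_2$.

\begin{theorem}\label{thm2}
There exist $r_0,C>0$, depending only on $B$, such that if $a,b\ge0$ and $|a-1|+|b-B|\le r_0$, then
\[
|a-1|+|b-B|\le C\,\Lambda_B\bigl(\mathcal D(v_{a,b},\bar\omega)\bigr).
\]
\end{theorem}

Polynomial moments see the degenerate direction at $B=0$ or $B=1$ only to second order, which explains the square root. We use instead Casimirs concentrated at a critical value of $\bar\omega$: the maximum for $B=0$, and the saddle value for $B=1$.

The lower bound is the main part of the paper. It shows that the dynamics uses all the freedom left by Theorem \ref{thm2}.

\begin{theorem}\label{thm3}
There exist $c,C>0$ such that the following hold for all small $\varepsilon>0$.
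\begin{itemize}
\item[(1)] Let $B=0$, $w=\varepsilon^{2/5}$, and
\[
\omega_0=\cos x_1+\varepsilon\frac{\zeta}{\|\zeta\|_2},\qquad \zeta:=\frac{w\cos x_2-\sin x_1\sin x_2}{w^2+\sin^2x_1}.
\]
Then $\dist(\omega(t),\mathcal O)\ge c\,\varepsilon^{4/5}$ for some $t\in[0,C\varepsilon^{-2/5}]$.
\item[(2)] Let $B=1$ and $\omega_0=\cos x_1+\cos x_2+\varepsilon\sin x_1\sin x_2$. Then
\[
\dist(\omega(t),\mathcal O)\ge c\,\varepsilon t\qquad\forall\,0\le t\le c\,\varepsilon^{-1/3}|\log\varepsilon|^{1/3}.
\]
\end{itemize}
\end{theorem}

\begin{remark}
In both cases the deviation occurs in the lowest Fourier modes, so it is also present in the $L^2$ norm of the velocity. In (2) the perturbation is a fixed trigonometric polynomial times $\varepsilon$. Hence the rate for the Taylor--Green flow does not improve if the initial perturbation is measured in an analytic norm.
\end{remark}

The energy-enstrophy inequality is also the basis of Theorem \ref{thm3}. It keeps $\omega-\psi$ of size $\varepsilon$ for all time, and only this difference drives the evolution. We can therefore test the equation against almost singular functions without estimating any derivative of $\omega$. For $B=0$ the test function comes from the resolvent of the transport operator, as in the linear theory of Case \cite{C}. Its width is that of a nonlinear critical layer \cite{BB}. For $B=1$ we follow the momentum conjugate to a neutral mode, as is done for degenerate solitary waves \cite{CP}. Here this momentum is singular on the separatrix, and the logarithm in Theorem \ref{thm1} comes from regularizing it optimally.

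Related quantitative upper bounds have been proved for flows on a sphere \cite{CG}, for Bessel flows in a disk \cite{WW}, and for the Lamb dipole \cite{LSZ}. The degeneracy of the Kolmogorov flow on the square torus also gives rise to the nearby analytic steady states of \cite{CEW}. We do not treat the norms $L^q$ with $q\ne2$, or the hexagonal torus, whose first eigenspace has dimension six.

Section \ref{sec2} collects the preliminary estimates. Theorems \ref{thm2}, \ref{thm3} and \ref{thm1} are proved in Sections \ref{sec3}, \ref{sec4} and \ref{sec5}, in this order. In Section \ref{sec6} we find the optimal rates for steady flows of degree two on a sphere.

\section{Preliminaries}\label{sec2}

Let $P$ be the orthogonal projection onto $\mathbf V$. For a solution $\omega$, write
\[
\tilde\omega:=\omega-P\omega,\qquad \tilde\psi:=\mathcal G\tilde\omega,\qquad r:=\omega-\psi.
\]
Since $\mathcal G$ is the identity on $\mathbf V$, we have $\psi=P\omega+\tilde\psi$ and $r=(I-\mathcal G)\tilde\omega$. In particular, $r$ is orthogonal to $\mathbf V$.

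\begin{lemma}\label{lem21}
Suppose that $\|\omega_0-\bar\omega\|_2\le\varepsilon$.
\begin{itemize}
\item[(1)] For all $t\in\mathbb R$,
\begin{equation}\label{small}
\|r\|_2\le\|\tilde\omega\|_2\le\sqrt2\,\varepsilon,\qquad \|\tilde\psi\|_\infty+\|\nabla\tilde\psi\|_4\le C\varepsilon.
\end{equation}
If $-\Delta\tilde\omega(0)=2\tilde\omega(0)$, then $\|\tilde\omega(t)\|_2\le\|\tilde\omega(0)\|_2$.
\item[(2)] If $\omega$ is smooth and $f(t,\mathbf x)$ is Lipschitz, then for a.e.\ $t$,
\begin{equation}\label{ident}
\frac{d}{dt}\int\omega f\,d\mathbf x=\int\omega\,\partial_tf\,d\mathbf x+\int r\,\{f,\psi\}\,d\mathbf x.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
The next eigenvalue of $-\Delta$ after $1$ is $2$. This gives the energy-enstrophy inequality
\[
\frac12\|\tilde\omega\|_2^2\le\int(\omega^2-\omega\mathcal G\omega)\,d\mathbf x\le\|\tilde\omega\|_2^2,
\]
with equality on the left if $-\Delta\tilde\omega=2\tilde\omega$. The middle term is conserved. The bounds on $\tilde\omega$ and $r$ follow, and those on $\tilde\psi$ follow from Sobolev's inequality. For (2), test \eqref{vor} with $f$ and use $\int\psi\{f,\psi\}\,d\mathbf x=0$.
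\end{proof}

We shall also use the elementary identities
\begin{equation}\label{dist}
\begin{gathered}
\dist(\omega,\mathcal O)^2=\dist(P\omega,\mathcal O)^2+\|\tilde\omega\|_2^2,\\
\dist(v_{a,b},\mathcal O)^2=2\pi^2\left[(|a|-1)^2+(|b|-B)^2\right].
\end{gathered}
\end{equation}

For $a,b>0$, let $\rho_{a,b}$ be the density of the values of $v_{a,b}$, so that $\int F(v_{a,b})\,d\mathbf x=\int F\rho_{a,b}\,ds$.

\begin{lemma}\label{lem22}
The densities satisfy the following estimates.
\begin{itemize}
\item[(1)] $\rho_{1,1}(s)=4\log(1/|s|)+O(1)$ for $0<|s|<2$.
\item[(2)] If $d:=|a-b|>0$ is small and $|a-1|+|b-1|\le C_0d$, then $\rho_{a,b}(s)=4\log(1/d)+O(1)$ for $|s|\le d/2$. The error depends only on $C_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Convolving the densities of $a\cos x_1$ and $b\cos x_2$ gives
\[
\rho_{a,b}(s)=4\int_{y_2}^{y_3}\frac{dy}{\sqrt{(y-y_1)(y-y_2)(y_3-y)(y_4-y)}},
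\]
where $y_1<y_2<y_3<y_4$ are the numbers $\pm a$, $s\pm b$ in increasing order. By \cite[3.147]{GR},
\[
\rho_{a,b}(s)=\frac{8\,\mathrm K(k)}{\sqrt R},\qquad R:=(y_4-y_2)(y_3-y_1),\qquad 1-k^2=\frac{(y_4-y_3)(y_2-y_1)}{R}.
\]
Here $\mathrm K$ is the complete elliptic integral of the first kind, and $\mathrm K(k)=-\frac12\log(1-k^2)+O(1)$ uniformly for $0\le k<1$. In case (1), $R=4$ and $1-k^2=s^2/4$. In case (2), $R=(a+b)^2-s^2=4+O(d)$ and $1-k^2=(d^2-s^2)/R$. Both claims follow.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec3}

Write $v=v_{a,b}$ and $\mathcal D=\mathcal D(v,\bar\omega)$. Since $\mathcal D\le\|v-\bar\omega\|_2$, it is small when $r_0$ is small. The choice $F(s)=s$ in \eqref{defD} gives
\begin{equation}\label{quad}
|a^2+b^2-1-B^2|\le C\mathcal D.
\end{equation}
One more choice of $F$ is needed in each case.

\smallskip
\noindent\emph{The case $0<B<1$.} Take $F(s)=\min\{s^2,16\}/8$. Then $\|F(v)\|_2^2$ is a fixed multiple of $\int v^4d\mathbf x=\frac{3\pi^2}{2}\left[(a^2+b^2)^2+2a^2b^2\right]$. Together with \eqref{quad}, this gives $|a^2b^2-B^2|\le C\mathcal D$. The map $(a,b)\mapsto(a^2+b^2,a^2b^2)$ has Jacobian $4ab(a^2-b^2)$, which is nonzero at $(1,B)$. The inverse function theorem gives the claim.

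\smallskip
\noindent\emph{The case $B=0$.} By \eqref{quad}, $|a-1|\le C(b^2+\mathcal D)$, so it suffices to bound $b$. Fix a large $C_1$. If $b\le C_1\mathcal D$, we are done. Otherwise $a\ge1-b/8$, provided $r_0$ is small. On the rectangle $|x_1|\le\sqrt b/2$, $|x_2|\le1$, whose area is $2\sqrt b$, we then have
\[
v\ge(1-b/8)^2+b/2\ge1+b/4.
\]
Take $F(s)=(s-1)_+$. Since $F(\bar\omega)=0$, we obtain $\mathcal D\ge\|F(v)\|_2\ge b^{5/4}/4$.

\smallskip
\noindent\emph{The case $B=1$.} Put $d=|a-b|$. By \eqref{quad}, $|a-1|+|b-1|\le C(d+\mathcal D)$. We may assume $d>\mathcal D$, so that Lemma \ref{lem22}(2) applies. Take $F(s)=(\tau-|s|)_+$, where $\tau=\kappa d$ and $0<\kappa\le1/2$. Then
\[
\|F(\bar\omega)\|_2^2=\frac23\tau^3\Bigl(4\log\frac1\tau+O(1)\Bigr),\qquad
\|F(v)\|_2^2=\frac23\tau^3\Bigl(4\log\frac1d+O(1)\Bigr),
\]
with errors independent of $\kappa$. Fix $\kappa$ so small that the difference of these quantities is at least $\tau^3$. The sum of the two norms is at most $C\tau^{3/2}|\log d|^{1/2}$. Therefore
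\[
\mathcal D\ge\|F(\bar\omega)\|_2-\|F(v)\|_2\ge c\,d^{3/2}|\log d|^{-1/2}.
\]
As $0<\mathcal D<d<1$, we conclude that $d\le C\mathcal D^{2/3}|\log\mathcal D|^{1/3}$. \qed

\section{Proof of Theorem \ref{thm3}}\label{sec4}

Both initial data are smooth, have zero mean, and are invariant under $\mathbf x\mapsto-\mathbf x$. By uniqueness the solutions have the same symmetry. Hence $P\omega(t)$ is a combination of $\cos x_1$ and $\cos x_2$, with coefficients smooth in $t$.

\subsection{The Kolmogorov flow}\label{sec41}

Here $\varepsilon=w^{5/2}$, and $\zeta$ is the real part of $e^{ix_2}/(w-i\sin x_1)$. Since $\{f,\cos x_1\}=\sin x_1\,\partial_2f$,
\begin{equation}\label{res}
\{\zeta,\cos x_1\}=w\zeta-\cos x_2.
\end{equation}
Direct integration gives
\begin{equation}\label{zeta}
\begin{gathered}
cw^{-1/2}\le\|\zeta\|_2\le Cw^{-1/2},\qquad \|\zeta\|_1\le C|\log w|,\\
\|\nabla\zeta\|_2\le Cw^{-3/2},\qquad \|\nabla\zeta\|_4\le Cw^{-7/4},\\
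\int\zeta\cos x_1\,d\mathbf x=0,\qquad \int\zeta\cos x_2\,d\mathbf x=\pi\int_0^{2\pi}\frac{w\,dx_1}{w^2+\sin^2x_1}\le C.
\end{gathered}
\end{equation}
Write $P\omega(t)=v_{a(t),b(t)}$. Let $T=K/w$, with $K$ to be fixed, and set
\[
\beta:=\max_{0\le t\le T}\bigl(|a(t)-1|+|b(t)|\bigr),\qquad p(t):=\int\omega(t)\zeta\,d\mathbf x.
\]
By \eqref{small} and \eqref{zeta},
\begin{equation}\label{psize}
p(0)=\varepsilon\|\zeta\|_2\ge cw^2,\qquad |p(T)|\le C(\beta+w^2).
\end{equation}
Next we use \eqref{ident} and \eqref{res}. The term $\cos x_2$ drops out because $r$ is orthogonal to $\mathbf V$. Since $r=\omega-\psi$, we get
\[
p'=wp-w\int\psi\zeta\,d\mathbf x+\int r\,\{\zeta,\psi-\cos x_1\}\,d\mathbf x.
\]
On $[0,T]$, the decomposition $\psi=v_{a,b}+\tilde\psi$ yields
\begin{gather*}
\Bigl|\int\psi\zeta\,d\mathbf x\Bigr|\le C\beta+C\varepsilon|\log w|,\\
\Bigl|\int r\,\{\zeta,\psi-\cos x_1\}\,d\mathbf x\Bigr|\le C\varepsilon\bigl(\beta w^{-3/2}+\varepsilon w^{-7/4}\bigr)=Cw(\beta+w^{9/4}).
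\end{gather*}
Hence $|p'-wp|\le Cw(\beta+w^{9/4})$. Integrating $(e^{-wt}p)'$ over $[0,T]$ and using \eqref{psize}, we find
\[
cw^2\le Ce^{-K}(\beta+w^2)+C(\beta+w^{9/4}),
\]
where $c$ and $C$ do not depend on $K$. Fix $K$ large. Then $\beta\ge c_1w^2$ for all small $w$, with some $c_1>0$.

Initially $|a-1|+|b|\le C\varepsilon<c_1w^2$. So $|a-1|+|b|=c_1w^2$ at some time in $[0,T]$, and $a>0$ at that time. Since $w^2=\varepsilon^{4/5}$, part (1) follows from \eqref{dist}.

\subsection{A regularized momentum for the Taylor--Green flow}

From now on in this section, $\bar\omega=\cos x_1+\cos x_2$. The neutral mode is $\phi:=\cos x_1-\cos x_2$. Put
\[
c_\pm:=\cos\frac{x_1\pm x_2}{2},\qquad s_\pm:=\sin\frac{x_1\pm x_2}{2}.
\]
These four functions are defined on $\T$ up to a common sign, which will not matter. We have $\bar\omega=2c_+c_-$ and $\phi=-2s_+s_-$, and differentiation gives
\begin{equation}\label{brk}
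\{c_\pm,\bar\omega\}=\pm\tfrac12\phi\,c_\pm,\qquad \{c_\pm,\phi\}=\mp s_\pm^2c_\mp,\qquad \{c_+c_-,\phi\}=c_+^2-c_-^2.
\end{equation}
Consequently the function
\[
\chi:=\log\Bigl|\frac{c_+}{c_-}\Bigr|\in L^2(\T)
\]
satisfies $\{\chi,\bar\omega\}=\phi$ away from the separatrix $\{\bar\omega=0\}$. In view of \eqref{ident}, we expect $\int\omega\chi\,d\mathbf x$ to be almost conserved. As $\nabla\chi$ is not integrable, we must first regularize $\chi$.

\begin{lemma}\label{lem41}
For small $\delta>0$, put $\ell:=|\log\delta|$. There are functions $\chi_\mu$, $|\mu|\le\delta$, which are Lipschitz in $(\mu,\mathbf x)$, odd in $x_1$ and odd in $x_2$, and satisfy:
\begin{itemize}
\item[(a)] $\sup_{|\mu|\le\delta}\|\chi_\mu-\chi\|_2\to0$ as $\delta\to0$;
\item[(b)] $\|\{\chi_\mu,\bar\omega+\mu\phi\}-\phi\|_2\le C(\delta/\ell)^{1/2}$;
\item[(c)] $\|\nabla\chi_\mu\|_4+\|\partial_\mu\chi_\mu\|_4\le C\ell\,\delta^{-3/4}$.
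\end{itemize}
\end{lemma}

\begin{proof}
\emph{Construction.} Set $\delta_1:=\delta/\ell$ and
\[
m:=\max\{|c_+|,|c_-|\},\quad n:=\min\{|c_+|,|c_-|\},\quad \sigma:=mn=\tfrac12|\bar\omega|,\quad h:=\tfrac12(\bar\omega+\mu\phi).
\]
All of $m,n,\sigma,|h|$ are at most $1$. Define three functions, each at least $1$, by
\[
H:=1-\log\max\{|h|,\delta\},\qquad N:=1-\log\max\{\sigma,\delta_1\},\qquad M:=1-2\log m.
\]
Finally, let
\[
\Theta:=\sgn(|c_+|-|c_-|)\Bigl(1-\frac MN\Bigr)_+,\qquad \chi_\mu:=H\Theta.
\]
Note that $N-M=\log\bigl(m^2/\max\{\sigma,\delta_1\}\bigr)$. Thus $\Theta$ vanishes on
\[
Z:=\{m^2\le\delta_1\},\qquad |Z|\le C\delta_1,
\]
and $M\le N$ outside $Z$. Also $\Theta$ vanishes where $|c_+|=|c_-|$, so it is Lipschitz. Each of the reflections $x_1\mapsto-x_1$ and $x_2\mapsto-x_2$ exchanges $|c_+|$ with $|c_-|$ and preserves $h$. This gives the stated parity.

Since $\bigl||h|-\sigma\bigr|\le\delta$, the numbers $\max\{|h|,\delta\}$ and $\max\{\sigma,\delta\}$ differ by a factor of at most $2$. It follows that
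\begin{equation}\label{HN}
H\le2N,\qquad |H-N|\le C\log(1+\delta/\sigma).
\end{equation}
For the second bound, note that $|H-N|=|\log(|h|/\sigma)|\le2\delta/\sigma$ if $\sigma\ge2\delta$, and $|H-N|\le\log(6\delta/\sigma)$ if $\sigma<2\delta$. Moreover, Lemma \ref{lem22}(1) shows that for $f\ge0$,
\begin{equation}\label{co}
\int_{\T}f(\sigma)\,d\mathbf x\le C\int_0^1f(s)(1+|\log s|)\,ds.
\end{equation}

\emph{Proof of (a).} We have $|\Theta|\le|\chi|/N$ everywhere, and $\Theta=\chi/N$ where $\sigma\ge\delta_1$. By \eqref{HN}, $|\chi_\mu|\le2|\chi|$, and $|\chi_\mu-\chi|\le C\sqrt\delta\,|\chi|$ where $\sigma\ge\sqrt\delta$. Since $\chi\in L^2$, (a) follows.

\emph{Proof of (c).} Outside $Z$ we have $m\ge\max\{\sigma,\delta_1\}$ and $M\le N$, so
\[
N|\nabla\Theta|\le|\nabla M|+|\nabla N|\le\frac{C}{\max\{\sigma,\delta_1\}}.
\]
Also $|\nabla H|+|\partial_\mu H|\le C/\max\{\sigma,\delta\}$ and $|\Theta|\le1$. Hence $|\nabla\chi_\mu|+|\partial_\mu\chi_\mu|\le C/\max\{\sigma,\delta_1\}$. By \eqref{co}, the integral of its fourth power is at most $C\ell\delta_1^{-3}=C\ell^4\delta^{-3}$.

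\emph{Proof of (b).} Because $H$ is a function of $h$,
\[
\{\chi_\mu,\bar\omega+\mu\phi\}=H\{\Theta,\bar\omega\}+\mu H\{\Theta,\phi\}.
\]
Outside $Z$, the identities \eqref{brk} give, almost everywhere,
\[
\{M,\bar\omega\}=-\sgn(|c_+|-|c_-|)\,\phi,\quad \{N,\bar\omega\}=0,\quad |\{M,\phi\}|\le2,\quad |\{N,\phi\}|\le\frac mn\mathbf 1_{\{\sigma>\delta_1\}}.
\]
Hence $\{\Theta,\bar\omega\}=\phi/N$ outside $Z$. Using $H\le2N$ and $mM\le C$, we obtain on all of $\T$
\begin{equation}\label{defect}
\bigl|\{\chi_\mu,\bar\omega+\mu\phi\}-\phi\bigr|\le C\Bigl(\mathbf 1_Z+\frac{|H-N|}{N}+\delta+\frac{\delta}{nN}\mathbf 1_{\{\sigma>\delta_1\}}\Bigr).
\end{equation}
We show that each term on the right has squared $L^2$ norm at most $C\delta/\ell$. This is clear for the first and the third.

For the second term, we use \eqref{HN} and \eqref{co}. The region $\sigma\ge\sqrt\delta$ contributes at most $C\delta^2\int_{\sqrt\delta}^1s^{-2}ds\le C\delta^{3/2}$. In the region $\sigma\le\sqrt\delta$ we have $N\ge\ell/2$. With $s=\delta y$, its contribution is at most
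\[
\frac{C\delta}{\ell^2}\int_0^\infty\log^2\Bigl(1+\frac1y\Bigr)\bigl(1+\ell+|\log y|\bigr)\,dy\le\frac{C\delta}{\ell}.
\]

For the last term, note that $\sigma>\delta_1$ implies $n>\delta_1$ and $N\ge1+|\log n|$. Each of $|c_\pm|$ is distributed like the absolute value of a cosine. So the squared norm is at most
\[
C\delta^2\int_{\{0<y<\pi,\ |\cos y|>\delta_1\}}\frac{dy}{\cos^2y\,\bigl(1+\bigl|\log|\cos y|\bigr|\bigr)^2}\le\frac{C\delta^2}{\delta_1\ell^2}=\frac{C\delta}{\ell}.\qedhere
\]
\end{proof}

\subsection{Growth of the neutral mode}

We now prove Theorem \ref{thm3}(2). Put $e_k:=\sin kx_1\sin kx_2$, so that $\|e_k\|_2=\pi$ and $\omega_0=\bar\omega+\varepsilon e_1$. Since $-\Delta e_1=2e_1$, Lemma \ref{lem21} gives
\begin{equation}\label{pie}
\|r(t)\|_2\le\|\tilde\omega(t)\|_2\le\pi\varepsilon\qquad\forall\,t\in\mathbb R.
\end{equation}
Let $T:=\eta\,\varepsilon^{-1/3}|\log\varepsilon|^{1/3}$, where $\eta\in(0,1)$ will be fixed below. Constants $C$ do not depend on $\eta$, and the symbol $o$ refers to $\varepsilon\to0$ with $\eta$ fixed.

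Write $P\omega=\alpha(t)\bar\omega+b(t)\phi$, where $\alpha(0)=1$ and $b(0)=0$. By \eqref{ident} with $f=\bar\omega$ and $f=\phi$, we have $|\alpha'|+|b'|\le C\varepsilon$. Hence on $[0,T]$ we have $\alpha=1+o(1)$, and $\mu:=b/\alpha$ satisfies
\[
|\mu'|\le C_0\varepsilon,\qquad |\mu|\le\delta:=C_0\varepsilon T.
\]
Apply Lemma \ref{lem41} with this $\delta$, and set $p(t):=\int\omega(t)\chi_{\mu(t)}\,d\mathbf x$. By parity, $\chi$, $\chi_\mu$ and $\partial_\mu\chi_\mu$ are orthogonal to $\mathbf V$. Since $\psi=\alpha(\bar\omega+\mu\phi)+\tilde\psi$ and $\int r\phi\,d\mathbf x=0$, identity \eqref{ident} becomes
\[
p'=\mu'\int\tilde\omega\,\partial_\mu\chi_\mu\,d\mathbf x+\alpha\int r\bigl(\{\chi_\mu,\bar\omega+\mu\phi\}-\phi\bigr)d\mathbf x+\int r\,\{\chi_\mu,\tilde\psi\}\,d\mathbf x.
\]
By \eqref{small} and Lemma \ref{lem41}(b) and (c),
\[
|p'|\le C\varepsilon(\delta/\ell)^{1/2}+C\varepsilon^2\ell\,\delta^{-3/4}.
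\]
For small $\varepsilon$ we have $\frac12|\log\varepsilon|\le\ell\le|\log\varepsilon|$. Therefore $T(\delta/\ell)^{1/2}\le C\eta^{3/2}$, while $T\varepsilon\ell\delta^{-3/4}$ is $\varepsilon^{1/6}$ times a logarithmic factor. By Lemma \ref{lem41}(a) and \eqref{pie}, $p=\int\omega\chi\,d\mathbf x+o(\varepsilon)$. We conclude that
\begin{equation}\label{cons}
\Bigl|\int(\omega(t)-\omega_0)\chi\,d\mathbf x\Bigr|\le\bigl(C\eta^{3/2}+o(1)\bigr)\varepsilon\qquad\forall\,t\in[0,T].
\end{equation}

This approximate conservation law, together with \eqref{pie}, prevents the mode $e_1$ from decaying. Indeed, the series $\log|2\cos y|=\sum_{k\ge1}(-1)^{k-1}k^{-1}\cos2ky$ gives
\[
\chi=-2e_1+\hat\chi,\qquad \hat\chi:=\sum_{k\ge2}\frac{2(-1)^k}{k}e_k,\qquad \|\hat\chi\|_2=2\pi\Bigl(\frac{\pi^2}{6}-1\Bigr)^{1/2}\le1.62\,\pi.
\]
In particular $\int\omega_0\chi\,d\mathbf x=-2\pi^2\varepsilon$. By \eqref{pie} and \eqref{cons},
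\[
2\int\omega e_1\,d\mathbf x=-\int\omega\chi\,d\mathbf x+\int\tilde\omega\hat\chi\,d\mathbf x\ge\bigl(0.38\,\pi^2-C\eta^{3/2}-o(1)\bigr)\varepsilon.
\]
Fix $\eta$ small. Then $\int\omega e_1\,d\mathbf x\ge0.15\,\pi^2\varepsilon$ on $[0,T]$ for all small $\varepsilon$.

Finally, $\|\phi\|_2^2=4\pi^2$, $\{\phi,\bar\omega\}=2e_1$, and $\int re_1\,d\mathbf x=\frac12\int\omega e_1\,d\mathbf x$. So \eqref{ident} with $f=\phi$ gives
\[
4\pi^2b'=\alpha\int\omega e_1\,d\mathbf x+O(\varepsilon^2),
\]
and hence $b(t)\ge\varepsilon t/30$ on $[0,T]$. Since $P\omega=v_{\alpha+b,\alpha-b}$ with $\alpha\pm b>0$, \eqref{dist} shows that $\dist(\omega(t),\mathcal O)\ge2\pi b(t)$. This proves part (2). \qed

\section{Proof of Theorem \ref{thm1}}\label{sec5}

We begin with the upper bound. Let $\|\omega_0-\bar\omega\|_2\le\varepsilon$. The projection $P\omega(t)$ is a translate of $v_{a(t),b(t)}$, where the amplitudes $a(t),b(t)\ge0$ are continuous in $t$. The quantity $\mathcal D$ satisfies the triangle inequality, is bounded by the $L^2$ distance, and vanishes on equimeasurable pairs. By Yudovich's Theorem and \eqref{small},
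\begin{equation}\label{Dbound}
\mathcal D(v_{a(t),b(t)},\bar\omega)\le\|\tilde\omega(t)\|_2+\mathcal D(\omega(t),\omega_0)+\|\omega_0-\bar\omega\|_2\le3\varepsilon.
\end{equation}
As long as $|a-1|+|b-B|\le r_0$, Theorem \ref{thm2} improves this inequality to
\[
|a-1|+|b-B|\le C\Lambda_B(\varepsilon).
\]
For small $\varepsilon$ the right side is less than $r_0$, and at $t=0$ the left side is at most $C\varepsilon$. By continuity the improved bound holds for all $t$. Now \eqref{dist} and \eqref{small} give $\mathsf S(\varepsilon)\le C\Lambda_B(\varepsilon)$.

For the lower bound, the steady solution $(1+\varepsilon/\|\bar\omega\|_2)\bar\omega$ shows that $\mathsf S(\varepsilon)\ge\varepsilon$. This settles the case $0<B<1$. The case $B=0$ follows from Theorem \ref{thm3}(1). The case $B=1$ follows from Theorem \ref{thm3}(2), with $\varepsilon/\pi$ in place of $\varepsilon$, at the end of the time interval. \qed

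\section{Steady flows on a sphere}\label{sec6}

On the unit sphere $\mathbb S^2$, use the longitude $\varphi$ and the height $z=x_3$. The Euler equation is again \eqref{vor}, now with $\{f,g\}=\partial_\varphi f\,\partial_zg-\partial_zf\,\partial_\varphi g$. Let $P_k$ be the projection onto spherical harmonics of degree $k$. Smooth solutions are global, and they conserve $P_1\omega$ as well as the energy and the distribution function; see \cite{T,CG}.

A harmonic of degree two has the form $\bar\omega=\mathbf x\cdot A\mathbf x$, with $A$ symmetric and traceless. It is a steady solution, and its orbit $\mathcal O$ under $SO(3)$ is stable \cite{CWZ}. Define $\mathsf S(\varepsilon)$ by \eqref{defS}, using this orbit and smooth initial data.

\begin{theorem}\label{thm4}
Let $A\neq0$. As $\varepsilon\to0$, $\mathsf S(\varepsilon)$ is comparable to $\varepsilon$ if $A$ has three distinct eigenvalues, and to $\varepsilon^{4/5}$ otherwise, that is, when $\bar\omega$ is zonal about some axis.
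\end{theorem}

\begin{proof}
The conservation laws show that
\[
\sum_{k\ge3}\Bigl(1-\frac{6}{k(k+1)}\Bigr)\|P_k\omega\|_2^2
\]
is constant in time. Its coefficients lie in $[\frac12,1]$. Since $P_1\omega$ is also constant, $\tilde\omega:=\omega-P_2\omega$ satisfies $\|\tilde\omega\|_2\le\sqrt2\,\varepsilon$. Up to a rotation, $P_2\omega(t)$ equals $v=\sum_i\lambda_i(t)x_i^2$, where $\lambda_1\ge\lambda_2\ge\lambda_3$ are continuous in $t$ and have zero sum. As in \eqref{Dbound}, $\mathcal D:=\mathcal D(v,\bar\omega)\le3\varepsilon$. For the upper bounds it thus suffices to prove the analogue of Theorem \ref{thm2}, for $(\lambda_i)$ near the spectrum of $A$.

Suppose that the eigenvalues of $A$ are distinct. Fix $R>\|\bar\omega\|_\infty$. Use $F(s)=s$, and a $1$-Lipschitz $F$ proportional to $(s+R)^{3/2}$ on $[-R,R]$. These choices determine $\int v^2$ and $\int v^3$ up to $O(\mathcal D)$. The two integrals are fixed positive multiples of $\sum\lambda_i^2$ and $\sum\lambda_i^3$. By the Vandermonde determinant, these sums are local coordinates on the plane $\sum\lambda_i=0$. Hence $\mathsf S(\varepsilon)\le C\varepsilon$. The reverse bound is trivial, as in Section \ref{sec5}.

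Otherwise, after a rotation and a scaling $\omega\mapsto k\omega(kt)$ with $k\ne0$, we may take $\bar\omega=1-3z^2$. Then $v=a\bar\omega+b\phi$, where $\phi:=(1-z^2)\cos2\varphi$ and $b\ge0$. The choice $F(s)=s$ gives $|a-1|\le C(b^2+\mathcal D)$. As in Section \ref{sec3}, either $b\le C\mathcal D$ or $a\ge1-b/8$. In the second case $v\ge1+b/4$ on the set $|z|\le\sqrt b/6$, $|\varphi|\le1/4$. The choice $F(s)=(s-1)_+$ then gives $b\le C\mathcal D^{4/5}$. Thus $\mathsf S(\varepsilon)\le C\varepsilon^{4/5}$.

For the lower bound, let $w=\varepsilon^{2/5}$ and
\[
\zeta:={\rm Re}\,\frac{(x_1+ix_2)^2}{w+2iz},\qquad \omega_0:=\bar\omega+\varepsilon\frac{\zeta}{\|\zeta\|_2}.
\]
This datum is invariant under the half turns about the three coordinate axes, and so is the solution. Hence $P_1\omega=0$ and $P_2\omega=a(t)\bar\omega+b(t)\phi$. Put $r:=\omega-6\psi$ and $\tilde\psi:=\mathcal G\tilde\omega$. Then $r$ is orthogonal to $\phi$, and \eqref{small} and \eqref{ident} remain valid. Since $\{f,\bar\omega/6\}=-z\,\partial_\varphi f$,
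\[
\{\zeta,\bar\omega/6\}=w\zeta-\phi.
\]
The norm estimates in \eqref{zeta} hold for this $\zeta$, and
\[
\int\zeta\bar\omega=0,\qquad \int\zeta\phi=\pi\int_{-1}^1\frac{w(1-z^2)^2}{w^2+4z^2}\,dz\le C.
\]
The function $p=\int\omega\zeta$ satisfies
\[
p'=wp-6w\int\psi\zeta+\int r\,\{\zeta,\psi-\bar\omega/6\}.
\]
So the estimates of Section \ref{sec41} apply without change. They give a time at which $|a-1|+|b|=c_1\varepsilon^{4/5}$. At that time the matrix of $P_2\omega$ has eigenvalues $a\pm b$ and $-2a$, while $A$ has eigenvalues $1,1,-2$. By Weyl's inequality for eigenvalues, $\dist(\omega,\mathcal O)\ge c\,\varepsilon^{4/5}$.
\end{proof}

\end{document}
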